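\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{A Short Proof of the Recovery Guarantee for\\
One-Bit Compressed Sensing on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the theorem of Iwen, Krahmer, Krause-Solberg and Maly that
a tractable two-step algorithm recovers all points of a manifold from one-bit
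Gaussian measurements. We give a short, self-contained proof. Both steps of the
algorithm are controlled by one lemma, obtained by bounding the sign function
with a difference quotient of the absolute value. No tessellation theorem,
chaining, or covering of the manifold is needed. The proof also reduces the
reconstruction error at refinement level $j$ from order $j^{1/4}2^{-j/2}$ to
order $2^{-j}$, using fewer measurements.
\end{abstract}

\section{Introduction}

Compressed sensing \cite{CRT,Donoho} shows that a structured signal can be
recovered from few random linear measurements. Besides sparsity, a natural
structural assumption is that the signal belongs to a low-dimensional manifold
\cite{BW}. Recovery in this model is tractable \cite{IM} if the manifold is
described by a Geometric Multi-Resolution Analysis (GMRA), a hierarchy of
piecewise affine approximations introduced in \cite{ACM}.

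In one-bit compressed sensing, only the sign of each measurement is kept. For
general signal sets, the basic results are two theorems of Plan and Vershynin.
The first says that random hyperplanes tessellate a subset of the sphere
uniformly \cite{PV14}. The second, whose proof builds on the first, says that
maximizing the correlation with the observed bits recovers every signal, even
after adversarial bit flips \cite{PV13}.

Iwen, Krahmer, Krause-Solberg and Maly \cite{IKKM} joined these two lines of
work. Their algorithm OMS selects a GMRA center by Hamming distance and then
solves a convex program associated with that center. The proof of their main
theorem applies the tessellation theorem twice and the noisy recovery theorem
once, and it uses Dudley's inequality to bound the Gaussian width of the GMRA.

Later work on the manifold model treats other quantizers and algorithms
\cite{DIKM,ILNS}. The underlying probabilistic results have also been
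sharpened. Oymak and Recht \cite{OR} improved the tessellation theorem by
combining a net of the signal set with estimates for order statistics; see
\cite{DS} for lower bounds. Uniform recovery from discontinuous observations
has been analyzed through Lipschitz approximation and bounds for product
processes \cite{GS,CSNL}, and recently through covering arguments \cite{ABC}.
Such results can be used to improve the rates in \cite{IKKM}, but the two steps
of OMS then still rest on separate, substantial theorems.

\subsection{Contribution}

We prove the main theorem of \cite{IKKM}, for the same algorithm and under the
same hypotheses, without any of these results. Each step of OMS maximizes a
correlation $\sum_i y_i h(a_i)$ between the bits $y_i=\sign\ip{a_i}{x}$ and a
function $h$ of the measurement vectors. In the first step $h$ takes the values
$\pm1$, and in the second it is linear. Finitely many $h$ suffice, so we can
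treat one at a time. For this we use
\begin{equation}\label{eq:key}
 h\,\sign(s)\;\le\;\frac{|s+th|-|s|}{t}\qquad (s,h\in\R,\ t>0),
\end{equation}
which restates $\sign(s)(s+th)\le|s+th|$. The right-hand side is
$2/t$-Lipschitz in $s$ \emph{however large $h$ is}, and bounded by $|h|$
\emph{however small $t$ is}. The first property gives uniformity in $x$ by the
contraction principle. The second gives concentration.

The argument has several precedents. Passing to a Lipschitz surrogate and then
applying symmetrization, contraction and bounded differences is the method of
margin bounds in learning theory \cite{KP,BM}. For $h=\pm1$ our
Lemma~\ref{lem:corr} is essentially such a bound. For linear $h$ it is a form
of the sign-product embedding property \cite{PV13,BL} with one argument fixed.
Softened signs appear in \cite{PV14}, and Foucart \cite{Foucart} used the
$\ell_1$-norm to give short proofs for sparse one-bit recovery. The closest
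arguments for the second step are those of \cite{GS,CSNL}. There a ramp of fixed
width is multiplied by an unbounded linear function, which leads to a product
process. In \eqref{eq:key} the width of the ramp is proportional to $|h|$. This
removes the product process and lets one elementary lemma serve both steps.

\subsection{Outline}

Section~\ref{sec:setup} describes the setting and the algorithm.
Section~\ref{sec:main} states the theorem, Section~\ref{sec:proofs} proves it,
and Section~\ref{sec:disc} discusses its scope. Appendix~\ref{app:tools} proves
the two standard probabilistic estimates that we use. Appendix~\ref{app:log}
concerns a small slip in the original statement.

\section{Problem Formulation, Notation, and Setup}\label{sec:setup}

Let $\M$ be a nonempty subset of the unit sphere $\St^{D-1}\subset\R^D$. The
task is to recover $x\in\M$ from
\[
 y=\sign(Ax)\in\{-1,1\}^m,
\]
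where $\sign(0)=1$ and the rows $a_1,\dots,a_m$ of $A$ are independent standard
Gaussian vectors. The normalization of $A$ affects neither $y$ nor the algorithm.

\subsection{GMRA Approximations to $\M$}

We are given a GMRA of $\M$ in the sense of \cite[Definition~2.1]{IKKM}, with
levels $0,\dots,J$. Following the standing convention of
\cite[Section~2.2]{IKKM}, we use only levels $j$ above the threshold $j_0$ of
that definition. We fix such a level and mostly omit it from the notation. It
consists of centers $c_1,\dots,c_{K_j}\in\R^D$ and affine spaces $P_k\ni c_k$ of
dimension $d\ge1$, with orthogonal projectors $\PP_k$. The GMRA also provides
positive constants $C_1$ and $\tilde C_x$, $x\in\M$. Put
\[
 \delta:=C_12^{-j-1},\qquad r(x):=\min_k\|x-c_k\|_2 .
\]
We need only three of the GMRA axioms, which are parts of (2), (3a) and (3b) in
the definition cited above.
\begin{itemize}
\item[(G1)] $K_j\le C_{\mathcal C}2^{dj}$ for an absolute constant
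 $C_{\mathcal C}\ge1$.
\item[(G2)] $\dist(c_k,\M)\le\delta/2$ for all $k$.
\item[(G3)] If $x\in\M$ and $\|x-c_k\|_2\le16\max\{r(x),\delta\}$, then
 $\|x-\PP_k(x)\|_2\le\tilde C_x2^{-j}$.
\end{itemize}

\subsection{Additional Notation}

The letter $a$ denotes a standard Gaussian vector in $\R^D$, and
$w(\M)=\E\sup_{x\in\M}\ip{a}{x}$ is the Gaussian width. We write
$\hat z=z/\|z\|_2$ for $z\ne0$. The angle between nonzero vectors $z,z'$,
divided by $\pi$, is denoted by $d_G(z,z')$. The fraction of entries in which
$\sign(Az)$ and $\sign(Az')$ differ is denoted by $d_A(z,z')$. The logarithm
$\log$ has base $2$, as in the proof of \cite[Theorem~3.1]{IKKM}, and $\ln$ is
the natural logarithm. Finally, let
\[
 V_k:=\operatorname{span}(P_k),\qquad
 Q_k:=\conv\{\hat z: z\in P_k,\ 0<\|z\|_2\le2\}.
\]
Then $\dim V_k\le d+1$, and $Q_k$ is a compact subset of the unit ball of $V_k$.

\subsection{The Computational Approach}

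The algorithm OMS of \cite{IKKM} is the following. Ties may be broken arbitrarily.
\begin{itemize}
\item[I.] Choose $k'$ to minimize the Hamming distance between $\sign(Ac_k)$ and
 $y$. If this distance is zero, return $x^*=c_{k'}$.
\item[II.] Otherwise, return a maximizer $x^*$ of $\sum_{i=1}^m y_i\ip{a_i}{z}$
 over $z\in Q_{k'}$.
\end{itemize}

\section{Main Results}\label{sec:main}

We prove \cite[Theorem~3.1]{IKKM} in the following form.

\begin{theorem}[Uniform Recovery]\label{thm:main}
There are absolute constants $E,E',c>0$ with the following property. Let
$\eps\in(0,1)$ and use the GMRA at level $j=\lceil\log(1/\eps)\rceil\le J$.
Assume $0<C_1<2^j$, $\sup_{x\in\M}\tilde C_x<2^{j-2}$, and
\begin{equation}\label{eq:m-main}
 m\ge E\,C_1^{-6}\eps^{-6}\max\Big\{w(\M),\sqrt{d\log(e/\eps)}\Big\}^2 .
\end{equation}
Then, with probability at least $1-2\exp(-cC_1^2\eps^2m)$, the output of OMS
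satisfies
\begin{equation}\label{eq:err-main}
 \|x-x^*\|_2^2\le E'(\tilde C_x+C_1)^2\,\eps\qquad\text{for all }x\in\M .
\end{equation}
\end{theorem}

The theorem is deduced from the sharper Theorem~\ref{thm:detailed} below.

\begin{remark}\label{rem:compare}
The statement in \cite{IKKM} also assumes that the GMRA approximation has
distance at least $1/2$ from the origin, which we do not need. It has $12$ in
place of $2$ in the probability, and its bound for $\|x-x^*\|_2^2$ is
\begin{equation}\label{eq:err-orig}
 E'\big(1+\tilde C_x+C_1\max\{1,\log(C_1^{-1})\}\big)^2\,
 \eps\log\frac1{2\eps}.
\end{equation}
Our bound \eqref{eq:err-main} implies this one for all $\eps\le1/4$ and, after
adjusting $E'$, on any interval $(0,\eps_0]$ with $\eps_0<1/2$. The factor
$\log(1/(2\eps))$ vanishes at $\eps=1/2$, and \eqref{eq:err-orig} cannot hold
literally up to that point (Appendix~\ref{app:log}). The proof in \cite{IKKM}
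supports the factor $\log(2/\eps)$. With this correction, \eqref{eq:err-main}
implies the bound for every $\eps\in(0,1)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

We first collect some standard facts. We then prove the correlation lemma and
apply it to the two steps of OMS.

\subsection{Toolbox}

For unit vectors $x$ and $v$, rotation invariance in a plane containing them gives
\begin{equation}\label{eq:means}
 \E\big[\sign\ip{a}{x}\,\sign\ip{a}{v}\big]=1-2d_G(x,v),\qquad
 \E\big[\ip{a}{v}\,\sign\ip{a}{x}\big]=\sqrt{2/\pi}\,\ip{x}{v}.
\end{equation}
Since $\|x-v\|_2=2\sin(\pi d_G(x,v)/2)$, we also have
\begin{equation}\label{eq:chord}
 2d_G(x,v)\le\|x-v\|_2\le\pi d_G(x,v).
\end{equation}
Let $N_k$ be a maximal $1/2$-separated subset of the unit sphere of $V_k$.
Comparing volumes gives $|N_k|\le5^{d+1}$. Every unit vector of $V_k$ is within
$1/2$ of $N_k$, and therefore
\begin{equation}\label{eq:net}
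 \sup_{z\in V_k,\ \|z\|_2\le1}|\ip{q}{z}|\le2\max_{v\in N_k}|\ip{q}{v}|
 \qquad(q\in\R^D).
\end{equation}

Part (a) of the next lemma is symmetrization followed by contraction \cite{LT}.
Part (b) is the bounded differences inequality in the subgaussian form of
Kontorovich \cite{Kont}. Both are proved in Appendix~\ref{app:tools}.

\begin{lemma}[Contraction and Concentration]\label{lem:tools}
Let $\phi:\R\times\R^D\to\R$ be measurable and $L$-Lipschitz in its first
argument. Assume $|\phi(s,\cdot)|\le H$ for all $s$, where
$\E\cosh(\lambda H(a))\le e^{\lambda^2/2}$ for all $\lambda\in\R$. Put
\[
 F_x(a):=\phi(\ip{a}{x},a),\qquad
 Z:=\sup_{x\in\M}\Big(\frac1m\sum_{i=1}^mF_x(a_i)-\E F_x(a)\Big).
\]
Then
\begin{itemize}
\item[(a)] $\E Z\le2L\,w(\M)/\sqrt m$;
\item[(b)] $\Pr[Z>\E Z+\eta]\le e^{-m\eta^2/8}$ for all $\eta>0$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

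We call $h:\R^D\to\R$ a \emph{test function} if it is measurable with values in
$\{-1,1\}$, or if $h=\ip{\cdot}{v}$ for a unit vector $v$.

\begin{lemma}[Uniform Correlation with One Test Function]\label{lem:corr}
Let $h$ be a test function, $\delta>0$, and $m\ge2^{14}\delta^{-4}w(\M)^2$.
With probability at least $1-2e^{-\delta^2m/32}$,
\[
 \Big|\frac1m\sum_{i=1}^m h(a_i)\sign\ip{a_i}{x}
 -\E\big[h(a)\sign\ip{a}{x}\big]\Big|\le\delta\qquad\text{for all }x\in\M .
\]
\end{lemma}

\begin{proof}
Denote the expectation by $\mu_x$. Put $t=\delta/8$ and
\[
 F_x(a):=\frac{|\ip{a}{x}+th(a)|-|\ip{a}{x}|}{t}.
\]
We claim that $\E F_x(a)\le\mu_x+2t$. If $h$ has values $\pm1$, then
$F_x(a)-h(a)\sign\ip{a}{x}$ is at most $2$, and it vanishes unless
$|\ip{a}{x}|\le t$. This event has probability at most $t$, which proves the
claim. If $h=\ip{\cdot}{v}$, then $\sqrt{1+s}\le1+s/2$ and \eqref{eq:means} give
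\[
 \E F_x(a)=\sqrt{\frac2\pi}\;\frac{\|x+tv\|_2-1}{t}
 \le\sqrt{\frac2\pi}\Big(\ip{x}{v}+\frac t2\Big)\le\mu_x+2t .
\]

Lemma~\ref{lem:tools} applies with $L=2/t$ and $H=|h|$, because
$\E\cosh(\lambda|h(a)|)$ equals $\cosh\lambda$ or $e^{\lambda^2/2}$. Take
$\eta=\delta/2$ and use \eqref{eq:key}. With probability at least
$1-e^{-\delta^2m/32}$, all $x\in\M$ satisfy
\[
 \frac1m\sum_{i=1}^m h(a_i)\sign\ip{a_i}{x}
 \le\frac1m\sum_{i=1}^mF_x(a_i)
 \le\mu_x+2t+\frac{4w(\M)}{t\sqrt m}+\frac\delta2\le\mu_x+\delta .
\]
The same bound for the test function $-h$ gives the lower estimate.
\end{proof}

We now state the detailed recovery guarantee and derive Theorem~\ref{thm:main}
from it.

\begin{theorem}[Uniform Recovery at Level $j$]\label{thm:detailed}
Assume \textup{(G2)}, \textup{(G3)}, $\delta=C_12^{-j-1}<1/2$, and
\begin{equation}\label{eq:m-detailed}
 m\ge\max\big\{2^{14}\delta^{-4}w(\M)^2,\ 64\,\delta^{-2}\ln(6^{d+1}K_j)\big\}.
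\end{equation}
Then, with probability at least $1-2e^{-\delta^2m/64}$, for all $x\in\M$ with
$\tilde C_x<2^j$ the output of OMS satisfies
\[
 \|x-x^*\|_2\le(6\tilde C_x+3C_1)\,2^{-j}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\eps/2\le2^{-j}\le\sqrt\eps$ and $1\le j\le\log(e/\eps)$. (These
inequalities, and hence the theorem, also hold if $\log$ is read as $\ln$.)
Thus $C_1\eps/4\le\delta<1/2$, so
$\delta^{-2}\le\delta^{-4}\le4^6(C_1\eps)^{-6}$. By (G1),
$\ln(6^{d+1}K_j)\le(5+\ln C_{\mathcal C})\,dj$. Hence \eqref{eq:m-main} implies
\eqref{eq:m-detailed} for a large enough absolute constant $E$, and
Theorem~\ref{thm:detailed} gives the claim with $E'=36$ and $c=2^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}]
Part \textbf{(I)} fixes one event of high probability. Parts \textbf{(II)} and
\textbf{(III)} are deterministic and treat the two steps of OMS.

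\medskip\noindent\textbf{(I)}
By (G2), $|\,\|c_k\|_2-1|\le\delta/2$. So $c_k\ne0$ and
$\|c_k-\hat c_k\|_2\le\delta/2$. Apply Lemma~\ref{lem:corr} to the test functions
\[
 \sign\ip{\cdot}{c_k}\quad\text{and}\quad\ip{\cdot}{v},
 \qquad 1\le k\le K_j,\ v\in N_k .
\]
There are at most $6^{d+1}K_j\le e^{\delta^2m/64}$ of them. Hence its conclusion
holds for all of them with probability at least $1-2e^{-\delta^2m/64}$. Assume
from now on that this happens.

Let $x\in\M$ with $\tilde C_x<2^j$, and put
$b:=\sqrt{\pi/2}\;m^{-1}\sum_iy_ia_i$. Note that
$m^{-1}\sum_iy_i\sign\ip{a_i}{c_k}=1-2d_A(x,c_k)$. By \eqref{eq:means},
\eqref{eq:net} and $2\sqrt{\pi/2}\le3$, we obtain for every $k$
\begin{align}
 |d_A(x,c_k)-d_G(x,c_k)|&\le\delta/2,\label{eq:ham}\\
 |\ip{b-x}{z}|&\le3\delta\|z\|_2\qquad\text{for all }z\in V_k.\label{eq:lin}
\end{align}

\medskip\noindent\textbf{(II)}
By \eqref{eq:chord}, the selected center satisfies
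$\|x-c_{k'}\|_2\le\pi d_G(x,c_{k'})+\delta/2$. If OMS stops in its first step,
then $d_G(x,c_{k'})\le\delta/2$ by \eqref{eq:ham}. In that case
$\|x-x^*\|_2\le3\delta$ and we are done.

Otherwise, let $c_k$ be a center nearest to $x$. Since
$d_A(x,c_{k'})\le d_A(x,c_k)$, the estimates \eqref{eq:ham} and
\eqref{eq:chord} give
\[
 d_G(x,c_{k'})\le d_G(x,c_k)+\delta\le\tfrac12\big(r(x)+\delta/2\big)+\delta .
\]
Therefore
$\|x-c_{k'}\|_2\le(\frac{7\pi}4+\frac12)\max\{r(x),\delta\}
\le16\max\{r(x),\delta\}$. By (G3), the point $p:=\PP_{k'}(x)$ satisfies
$\|x-p\|_2\le\tilde C_x2^{-j}<1$. In particular $0<\|p\|_2<2$, so the unit
vector $u:=\hat p$ belongs to $Q_{k'}$, and
\[
 \|x-u\|_2\le\|x-p\|_2+\big|\,\|p\|_2-1\big|\le2\tilde C_x2^{-j}.
\]

\medskip\noindent\textbf{(III)}
Put $z:=u-x^*\in V_{k'}$. We have $\|z\|_2^2\le2\ip{u}{z}$ because
$\|x^*\|_2\le1=\|u\|_2$. We have $\ip{b}{z}\le0$ because $x^*$ maximizes
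$\ip{b}{\cdot}$ on $Q_{k'}$. With \eqref{eq:lin}, this yields
\[
 \|z\|_2^2\le2\ip{u-b}{z}=2\ip{u-x}{z}+2\ip{x-b}{z}
 \le\big(2\|x-u\|_2+6\delta\big)\|z\|_2 .
\]
Consequently
\[
 \|x-x^*\|_2\le\|x-u\|_2+\|z\|_2\le3\|x-u\|_2+6\delta
 \le(6\tilde C_x+3C_1)2^{-j}.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

The proof compares the back-projection $b$ directly with $x$. In \cite{IKKM},
the bits of $x$ are instead treated as corrupted bits of $\PP_{k'}(x)$, which
calls for a theorem on adversarial noise and costs a square root in the error.
Suppose that $C_1$ and the $\tilde C_x$ are of order one and that fine enough
levels are available. For a small Euclidean error $\rho$,
Theorem~\ref{thm:detailed} then asks for a number of measurements of order
$\rho^{-4}w(\M)^2+\rho^{-2}d\log(1/\rho)$. The bounds \eqref{eq:m-main} and
\eqref{eq:err-orig} ask for $\rho^{-12}(w(\M)^2+d)$, up to logarithmic factors.

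We do not claim that the exponent $4$ is new or optimal. It occurs in
\cite{OR,GS}, and the local embedding results of \cite{OR} have exponent $3$ up
to a logarithm. It would be interesting to know whether an equally short
argument gives such a rate for OMS. We have also not revisited the extension to
a GMRA learned from samples in \cite[Appendices~D and~E]{IKKM}, although
Theorem~\ref{thm:detailed} applies to any centers and affine spaces that are
independent of $A$ and satisfy (G2) and (G3).

\appendix

\section{Proof of Lemma~\ref{lem:tools}}\label{app:tools}

The arguments are the standard ones \cite{LT,Kont}. Since $F_x(a)$ is continuous
in $x$, all suprema may be taken over a countable dense subset of $\M$ and are
measurable. Let $a',a_1',\dots,a_m'$ be further independent standard Gaussian
vectors.

\medskip\noindent(a) Let $\xi_1,\dots,\xi_m$ be uniform random signs, independent
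of each other and of the Gaussian vectors. By Jensen's inequality and symmetry,
\[
 m\,\E Z\le\E\sup_x\sum_i\xi_i\big(F_x(a_i)-F_x(a_i')\big)
 \le2\,\E\sup_x\sum_i\xi_iF_x(a_i).
\]
For fixed $a_i$ and any bounded function $R$ on $\M$,
\begin{align*}
 \E_{\xi_i}\sup_x\big[R(x)+\xi_iF_x(a_i)\big]
 &=\tfrac12\sup_{x,z}\big[R(x)+R(z)+F_x(a_i)-F_z(a_i)\big]\\
 &\le\tfrac12\sup_{x,z}\big[R(x)+R(z)+L|\ip{a_i}{x-z}|\big]\\
 &=\E_{\xi_i}\sup_x\big[R(x)+L\xi_i\ip{a_i}{x}\big].
\end{align*}
In the last step the absolute value can be dropped, as $x$ and $z$ may be
interchanged. Replacing the $m$ summands one at a time gives
\[
 m\,\E Z\le2L\,\E\sup_x\Big\langle\sum_i\xi_ia_i,\,x\Big\rangle
 =2L\sqrt m\,w(\M),
\]
because $\sum_i\xi_ia_i$ has the same law as $\sqrt m\,a$.

\medskip\noindent(b) Write $m(Z-\E Z)=\sum_i\Delta_i$, where
$\Delta_i=\E[mZ\mid a_1,\dots,a_i]-\E[mZ\mid a_1,\dots,a_{i-1}]$. Replacing $a_i$
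by $a_i'$ changes $mZ$ by at most $H(a_i)+H(a_i')$. Thus, given
$a_1,\dots,a_{i-1}$, we have $\Delta_i=\psi(a_i)-\E\psi(a')$ for a function
$\psi$ with $|\psi(a)-\psi(a')|\le H(a)+H(a')$. By Jensen's inequality, the
symmetry of $\psi(a)-\psi(a')$, and the convexity of $\cosh$,
\begin{align*}
 \E\big[e^{\lambda\Delta_i}\mid a_1,\dots,a_{i-1}\big]
 &\le\E\cosh\big(\lambda\psi(a)-\lambda\psi(a')\big)\\
 &\le\E\cosh\big(\lambda H(a)+\lambda H(a')\big)
 \le\E\cosh\big(2\lambda H(a)\big)\le e^{2\lambda^2}.
\end{align*}
Iterating gives $\E e^{\lambda m(Z-\E Z)}\le e^{2m\lambda^2}$. Markov's
inequality with $\lambda=\eta/4$ proves the claim. \qed

\section{The Factor $\log(1/(2\eps))$}\label{app:log}

We show that the adjustment in Remark~\ref{rem:compare} is necessary. Let
$\M=\{e_1\cos s+e_2\sin s:|s|\le1/10\}$. At each of the levels $0,1,2$, take the
single center $e_1$ and the line $e_1+\R e_2$. This line has distance $1$ from
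the origin and passes within $1/200$ of every point of $\M$. We obtain a GMRA
with $d=j_0=C_1=1$ and $\tilde C_x=1/2$.

For all $\eps\in[1/4,1/2)$ we have $j=2$, and the hypotheses of
\cite[Theorem~3.1]{IKKM} hold with one fixed large $m$, for which the asserted
success probability is positive. For a given matrix $A$ and a fixed rule for
ties, OMS has at most $2^m$ outputs. The quantity \eqref{eq:err-orig} tends to
zero as $\eps\uparrow1/2$. If it bounded the squared error for all these $\eps$,
then $2^m$ balls of arbitrarily small radius would cover the arc $\M$, which is
impossible.

\end{document}
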